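\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Unbalanced matching markets with arbitrary preferences\\ on the long side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-sided matching market, the choice of a stable matching can matter a great deal to the participants. Ashlagi, Kanoria and Leshno showed that it hardly matters once one side has a single extra member, provided that everyone's preferences are independent and uniformly random. Preferences in real markets are strongly correlated, so one would like to know how much of this effect comes from the imbalance and how much from the randomness.

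We remove every distributional assumption on the long side. Let $W$ women have uniformly random preference lists, and let an adversary choose complete lists for $M>W$ men. We prove that in every stable matching the women's average rank of their husbands is $(1+o(1))\frac MW\ln\frac M{M-W}$, exactly as when the men are random too.

We also determine the order of the logarithm of the number of stable matchings that the adversary can create. That number is exponential when $M=W$. With one extra man it is $W^{\Theta(\ln\ln W)}$, and when $M/W$ is bounded away from $1$ it is bounded in probability. Up to constant factors, the upper bounds on ranks and on the logarithm of the count extend to women with bounded popularity preferences, once the imbalance exceeds a constant.
\end{abstract}

\section{Introduction}

A marriage market consists of men and women, each of whom ranks the members of the other side. Gale and Shapley~\cite{GS} proved that a \emph{stable} matching always exists, and that \emph{deferred acceptance} finds the one most favourable to the proposing side. The two outcomes obtained in this way can be very different, and there can be exponentially many stable matchings between them. This matters for incentives as well as for welfare, because what a person can gain by misreporting is bounded by the distance to her best stable partner~\cite{DGS}.

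In practice the set of stable matchings is small~\cite{RP}. A leading explanation is competition. Ashlagi, Kanoria and Leshno~\cite{AKL} proved that when $W$ women and $W+1$ men have uniformly random preferences, every stable matching gives the women average rank about $\ln W$. Without the extra man, this average ranges from about $\ln W$ to about $W/\ln W$~\cite{P89}. Another line of work aims at results that allow for correlation. Immorlica and Mahdian~\cite{IM} and Gimbert, Mathieu and Mauras~\cite{GMM} let an adversary choose the lists of one side, which covers every possible correlation within that side. Their results on approximate uniqueness require the random lists to be short, or the lists of one side to be close to a common ranking.

This paper establishes the effect of competition on ranks when the long side is adversarial. Theorem~\ref{thm:rank} shows that the formula of~\cite{AKL} for the short side holds unchanged. Theorems~\ref{thm:upper} and~\ref{thm:lower} bound the number of stable matchings from above and below. They show that one extra person removes the exponential growth, and that correlation can nevertheless make the number superpolynomial. Theorem~\ref{thm:pop} allows correlated preferences on the short side as well.

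\subsection{Definitions and main theorems}

\emph{Matchings.} There is a set $\M$ of $M$ men and a set $\W$ of $W$ women. The \emph{imbalance} is $k=M-W\ge1$. We write $\mu(p)$ for the partner of $p$ in a matching $\mu$. The main parameter is
\[\sigma=\sum_{j=k+1}^{M}\frac1j,\qquad\text{which satisfies}\qquad \ln\frac{M+1}{k+1}\le\sigma\le\ln\frac Mk\le\Big(1+\frac1k\Big)\sigma .\]

\emph{Preference lists.} Each person $p$ has a strict order $\succ_p$ on the whole of the other side, and prefers any partner to being single. A first choice has rank $1$. We write $R(\mu)$ for the average, over women, of the rank of the husband.

\emph{Stability.} A matching is stable if no man and woman both prefer each other to their current situation. Let $N$ be the number of stable matchings, and let $\mu_\M$ and $\mu_\W$ be the men-optimal and the women-optimal one.

\emph{Random preferences.} The men's lists are \emph{arbitrary}: they are fixed before the women's lists are drawn. The women's lists are independent. Woman $w$ has \emph{popularity preferences}~\cite{IM,GMM} if she builds her list from the top by sampling men without replacement, with probabilities proportional to weights $\D_w(m)$. The preferences have \emph{ratio} $Q$ if all weights lie in $[1,Q]$. The case $Q=1$ gives uniformly random lists.

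\begin{restatable}{theorem}{thmrank}\label{thm:rank}
Assume that the women's lists are uniformly random and the men's lists are arbitrary. Let $\rho=\frac MW\ln\frac Mk$. As $W\to\infty$,
\[\E\Big[\max_{\mu\text{ stable}}\big|R(\mu)/\rho-1\big|\Big]\to0,\]
uniformly over all $k\ge1$ and all lists of the men.
\end{restatable}

The value $\rho$ is asymptotically the average rank that the women would get by choosing husbands one after another. Thus neither the men's preferences nor the choice of stable matching affects the women's average rank to first order. The difficult part is the upper bound on $R(\mu_\M)$, for which we know of no earlier bound when $k=1$ and the men are arbitrary.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
Assume that the women's lists are uniformly random and the men's lists are arbitrary. Then $\E[\ln N]=O(\sigma\ln(2+\sigma))$. If $\sigma\to\infty$, then $\ln N\le(1+o(1))\,\sigma\ln\sigma$ with probability tending to $1$.
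\end{restatable}

When the men are uniform too and $k=1$, the expected number of stable matchings is about $W/(e\ln W)$~\cite{P19}. One might therefore expect the factor $\ln\sigma$ to be unnecessary. It is needed even when the men's lists are independent and identically distributed.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
For all $M>W$ there is a distribution on preference lists with the following property. If the men draw their lists independently from it and the women's lists are uniformly random, then $\ln N\ge\frac1{100}\,\sigma\ln\sigma$ with probability tending to $1$ as $\sigma\to\infty$.
\end{restatable}

In this distribution the women are divided into nested categories, and each man ranks them category by category. Some restriction is needed in each of the following respects for Theorems~\ref{thm:rank} and~\ref{thm:upper} to hold.
\begin{itemize}
\item \emph{Imbalance.} Let $M=W$ be even. Let the list of $m_{2i-1}$ start with $w_{2i-1},w_{2i}$ and the list of $m_{2i}$ start with $w_{2i},w_{2i-1}$. Then $\E R(\mu_\M)=(W+1)/2$. Each group of four independently has two stable configurations with probability $1/4$, so $N=2^{\Omega(W)}$ with high probability.
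\item \emph{Complete lists.} Adding a man who finds nobody acceptable leaves this example unchanged.
\item \emph{Preferences of women.} So does adding a man whom every woman ranks last.
\end{itemize}

\begin{corollary}\label{cor:one}
Let $k=1$, with uniformly random women and arbitrary men. With probability tending to $1$, the following hold.
\begin{enumerate}
\item In every stable matching, the women's average rank is $(1+o(1))\ln W$ and the married men's average rank is at least $(1-o(1))W/\ln W$.
\item Under any stable mechanism, the gain in rank available to a woman who misreports unilaterally is $o(\ln W)$ on average over women.
\item All stable matchings can be listed in time $W^{(1+o(1))\ln\ln W}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:rank}, together with the bound for men proved in Subsection~\ref{sub:together}. By~\cite{DGS}, the average gain is at most $R(\mu_\M)-R(\mu_\W)$. The last claim follows from Theorem~\ref{thm:upper}, since stable matchings can be listed in polynomial time per matching~\cite{GI}.
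\end{proof}

In particular, counting stable matchings, which is \#P-complete~\cite{IL}, takes quasi-polynomial time on these instances. Our last theorem lets the women agree on which men are attractive, or have individual tastes.

\begin{restatable}{theorem}{thmpop}\label{thm:pop}
Assume that the women have popularity preferences of ratio $Q$, that the men's lists are arbitrary, and that $k\ge2Q$. Then
\[\E R(\mu_\M)\le 2Q\frac MW\sigma\qquad\text{and}\qquad\E[\ln N]=O\big(Q\sigma\ln(2+Q\sigma)\big).\]
\end{restatable}

We do not treat $Q>1$ with $k<2Q$, and we do not determine the best constant between Theorems~\ref{thm:upper} and~\ref{thm:lower}. Our results concern ranks and the number of stable matchings. We make no claim about the fraction of persons with a unique stable partner.

\subsection{Related work}

Balanced uniform markets were analysed by Knuth~\cite{Knuth}, Pittel~\cite{P89}, and Knuth, Motwani and Pittel~\cite{KMP}. After~\cite{AKL}, unbalanced uniform markets were studied by Pittel~\cite{P19}, and new proofs of the short-side advantage were given in~\cite{CT,MPV}. Kanoria, Min and Qian~\cite{KMQ} showed that the advantage can disappear when lists are short. All these results are stated for markets that are uniform on both sides.

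When the random side proposes, the lists of the other side have long been known to matter little. Wilson's coupon-collector bound~\cite{Wilson} holds for arbitrary receivers, and Knoblauch~\cite{Knoblauch} gave a matching lower bound in balanced markets. This concerns $\mu_\W$ only, and the first example above shows that it gives no control of $\mu_\M$.

Closest to our model is the work of Gimbert, Mathieu and Mauras~\cite{GMM}. For arbitrary men and women with common popularities, they bound the expected number of stable \emph{pairs} by $W(1+\ln W)$ in a balanced market. The same example shows that such a bound is compatible with linear rank gaps and exponentially many stable matchings. Short random lists are treated in~\cite{IM,KP}. Specific correlated models include common values~\cite{Lee}, tiers~\cite{ABSTZ}, bounded logit preferences~\cite{ABZ} and Mallows preferences~\cite{HLM,Wang}. In the last model, Hoffman, Levy and Mossel~\cite{HLM} found exponentially many stable matchings.

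We use three earlier ideas. Conditioning on the event that a given matching is stable goes back to Knuth's integral formula~\cite{Knuth,P89}. Mauras~\cite{Mauras} used inclusion--exclusion over rotations to compute the probability that a matching is optimal for one side; in our model this sum is a determinant. Finally, we use the description of a woman's stable husbands as records in a sequence of proposals~\cite{KMP,GMM}. The main new ingredients are a determinant bound that holds for all lists of the men (Lemma~\ref{lem:trace}), a switching argument for $k=1$ (Lemma~\ref{lem:switch}), and a double count that compares the two directions in the lattice (Lemma~\ref{lem:small}).

\section{Cutoffs and rotations}\label{sec:tools}

In this section the women have popularity preferences of ratio $Q$. Subsections~\ref{sub:cutoffs} and~\ref{sub:rotations} attach two random pointer graphs to each stable matching, one for each direction in the lattice. Subsection~\ref{sub:down} uses the first graph to analyse $\mu_\M$, and Subsection~\ref{sub:up} analyses the second. Throughout, $c$ and $C$ are positive absolute constants. For a vector $x$ and a set $U$ we write $x(U)=\sum_{w\in U}x_w$, and similarly for a row of a matrix.

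\subsection{Cutoffs}\label{sub:cutoffs}

Give each pair an independent exponential \emph{clock} $X_{w,m}$ of rate $\D_w(m)$, and let $w$ prefer men with smaller clocks. This generates popularity preferences. The \emph{cutoff} of $w$ in $\mu$ is $y_w(\mu)=X_{w,\mu(w)}$, and we put
\[s(\mu)=\sum_{w\in\W}y_w(\mu).\]
A \emph{suitor} of $w$ in $\mu$ is a man who prefers $w$ to his current situation. Single men are suitors of every woman. A matching that marries all women is stable if and only if $X_{w,m}>y_w(\mu)$ for every woman $w$ and every suitor $m$ of $w$.

\begin{theorem}[See \cite{GI}]\label{thm:lattice}
All stable matchings marry every woman and the same set of men. Their cutoff vectors are closed under coordinatewise maximum and minimum. If $\mu,\mu'$ are stable and $y(\mu)\le y(\mu')$, then every man weakly prefers $\mu'$.
\end{theorem}

The next lemma is Wilson's argument~\cite{Wilson} in continuous time.

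\begin{lemma}\label{lem:coupon}
The variable $s(\mu_\W)$ is stochastically dominated by a sum of independent exponentials of rates $k+1,\dots,M$, with equality in law if $Q=1$.

If $Q=1$ and $V$ is a fixed set of women, there are independent rate-one exponentials $(\xi_m)_{m\in\M}$ such that $m$ receives no proposal from $V$ in women-proposing deferred acceptance if and only if $\xi_m>\sum_{w\in V}y_w(\mu_\W)$.
\end{lemma}

\begin{proof}
Let one free woman at a time raise her cutoff at unit speed, proposing to each man whose clock she reaches. The total duration is $s(\mu_\W)$. While $j$ men have had no proposal, one of them gets a proposal at rate at least $j$, and at rate exactly $j$ if $Q=1$. The process stops when $j=k$.

For the second claim, count time only while the active woman is in $V$. Every man who has had no proposal from $V$ then gets one at rate $1$. Let $\xi_m$ be the time at which this happens, continuing with fresh exponentials after the algorithm stops.
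\end{proof}

\subsection{Rotations}\label{sub:rotations}

Let $\mu$ be stable and let $v$ be a woman.
\begin{itemize}
\item The \emph{down pointer} of $v$ leads to the wife of her favourite suitor, if he is married. To \emph{eliminate} a cycle of down pointers, give each woman on it her favourite suitor.
\item The \emph{up pointer} of $v$ leads to the first woman after $v$ on the list of $\mu(v)$ who prefers $\mu(v)$ to her own husband, if there is one. To \emph{eliminate} a cycle of up pointers, move each husband along the pointer.
\end{itemize}
Down cycles raise cutoffs and up cycles lower them. These cycles are the exposed rotations of~\cite{IL,GI}, and the next lemma is standard.

\begin{lemma}\label{lem:rot}
Eliminating any set of down cycles, or any set of up cycles, gives a stable matching. If $\mu'\ne\mu$ is stable and $y(\mu')\ge y(\mu)$, then $\mu$ has a down cycle whose elimination gives cutoffs between $y(\mu)$ and $y(\mu')$. If $y(\mu')\le y(\mu)$, the same holds with an up cycle.
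\end{lemma}

\begin{proof}
Eliminating down cycles creates no new suitor, and each woman who changes husband takes her best suitor. Eliminating up cycles harms no woman. A man who moves becomes a suitor only of his former wife, who has improved, and of women who already preferred their husbands to him. This proves the first claim.

Let $U$ be the set of women whose husbands in $\mu$ and $\mu'$ differ, and let $v\in U$. Suppose $y(\mu')\ge y(\mu)$. Then $\mu'(v)$ is a suitor of $v$ in $\mu$, so her favourite suitor $m$ has $X_{v,m}\le y_v(\mu')$. If $m$ were in the same situation in both matchings, then $(m,v)$ would block $\mu'$. Hence $v$ points into $U$.

Suppose instead $y(\mu')\le y(\mu)$, and let $m=\mu(v)$. Then $v$ has an up pointer to some $w\succeq_m\mu'(m)$. Stability of $\mu'$ gives $y_w(\mu')\le X_{w,m}<y_w(\mu)$, so $w\in U$. In both cases $U$ contains a cycle with the required property.
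\end{proof}

Distinct cycles of a pointer graph are disjoint. So if vertices choose pointers independently according to a substochastic matrix $A$, inclusion--exclusion over families of disjoint cycles gives
\begin{equation}\label{eq:det}
\P[\text{no cycle}]=\det(I-A).
\end{equation}

\subsection{The distribution of the men-optimal stable matching}\label{sub:down}

Fix any matching $\mu$ that marries all women. Write $v\to w$ if $\mu(w)$ is a suitor of $v$. Let $d_w\ge k$ be the total weight $\D_w$ of the suitors of $w$, and let $\bar d_w=d_w+\D_w(\mu(w))$. Define a matrix $L$ on $\W$ by
\[L(w,w)=d_w,\qquad L(v,w)=-\D_v(\mu(w))\ \text{ if }v\to w,\]
with all other entries zero. Put $A=I-\diag(d)^{-1}L$ and
\[\pi_\lambda(\mu)=\det(L+\lambda I)\prod_{w}\frac{\D_w(\mu(w))}{(d_w+\lambda)(\bar d_w+\lambda)}.\]

\begin{lemma}\label{lem:law}
We have $\P[\mu_\M=\mu]=\pi_0(\mu)$. Given this event, the cutoffs are independent exponentials of rates $\bar d_w$. Moreover, for all $\lambda>-k$,
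\begin{equation}\label{eq:laplace}
\sum_\mu\pi_\lambda(\mu)=\E\, e^{-\lambda s(\mu_\W)}.
\end{equation}
\end{lemma}

\begin{proof}
The matching $\mu$ is stable with probability $\prod_w\D_w(\mu(w))/\bar d_w$. Given stability, the cutoffs are independent exponentials of rates $\bar d_w$. By memorylessness, the down pointers are independent of each other and of the cutoffs, and have matrix $A$. By Lemma~\ref{lem:rot}, $\mu=\mu_\M$ exactly when they form no cycle. Now apply~\eqref{eq:det}.

For $\lambda>0$, add a man to whom every woman gives weight $\lambda$. The formula just proved holds for all positive weights, and shows that he is single with probability $\sum_\mu\pi_\lambda(\mu)$. He is also single exactly when women-proposing deferred acceptance never reaches him. This means that all his clocks exceed the cutoffs of the original $\mu_\W$, which proves~\eqref{eq:laplace} for $\lambda>0$. Both sides are analytic on $\lambda>-k$, the right side by Lemma~\ref{lem:coupon}.
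\end{proof}

Consider the continuous-time walk on $\W$ with generator $-L$. The single men kill it at rate at least $k$. Let $g=L^{-1}$, so that $g(v,w)$ is the expected time spent at $w$ by the walk started at $v$. Then
\begin{equation}\label{eq:green}
g(v,\W)\le\frac1k,\qquad g(v,w)\le g(w,w),\qquad d_w\,g(v,w)=\mathbf 1_{v=w}+\sum_{x\to w}g(v,x)\D_x(\mu(w)),
\end{equation}
where the last identity is $gL=I$. Since $w\not\to w$, we get $d_wg(w,w)\le1+Q(1/k-g(w,w))$, and hence
\begin{equation}\label{eq:diag}
g(w,w)\le(1+Q/k)/\bar d_w .
\end{equation}
Define
\[S=\sum_w\frac1{\bar d_w},\qquad T=\sum_w\Big(g(w,w)-\frac1{d_w}\Big).\]
Inside expectations, these are evaluated at $\mu_\M$. By Lemma~\ref{lem:law}, $S=\E[s(\mu_\M)\mid\mu_\M]$. The derivative of $-\ln\pi_\lambda$ at $0$ is $S-T$. Differentiating~\eqref{eq:laplace} and using~\eqref{eq:diag}, we obtain
\begin{equation}\label{eq:ST}
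\E[S-T]=\E\, s(\mu_\W)\le\sigma,\qquad 0\le T\le\frac Qk S.
\end{equation}

The event $\mu_\M=\mu$ involves only the clocks of husbands and suitors. So any other man $m$ is ranked above $\mu(w)$ with conditional probability at most $\D_w(m)/\bar d_w$. The conditional expected rank of $\mu(w)$ is thus at most $\sum_{m\in\M}\D_w(m)/\bar d_w$, which gives
\begin{equation}\label{eq:rank}
\E R(\mu_\M)\le Q\frac MW\,\E S.
\end{equation}

When $k>Q$, the relations~\eqref{eq:ST} give $\E S\le\sigma/(1-Q/k)$. When $k=Q=1$ they give no bound, and we need the following lemma.

\begin{restatable}{lemma}{lemswitch}\label{lem:switch}
There is an absolute constant $\kappa\in(0,1/2]$ such that, if $Q=1$ or $k\ge2Q$, then
\[\E[\varphi(S)(S-T)]\ge\kappa\,\E[\varphi(S)S]\]
for every nondecreasing function $\varphi\ge0$.
\end{restatable}

For $k\ge2Q$ this follows from~\eqref{eq:ST}. The case $k=Q=1$ is proved in Appendix~\ref{app:switch}.

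We will use the entropy inequality in the following form. If $\P'$ has density proportional to $e^{\Psi}$ with respect to $\P$, where $\Psi\ge0$, then for every random variable $Y$,
\begin{equation}\label{eq:entropy}
\E'Y\le\ln\E e^Y+\E'\Psi,\qquad\text{and}\qquad\E\Psi\le\ln\E e^\Psi\le\E'\Psi.
\end{equation}
Both statements follow from Jensen's inequality.

\begin{lemma}\label{lem:exp}
There is an absolute constant $c_0\in(0,1]$ such that, if $Q=1$ or $k\ge2Q$, then
\[\E\exp\big(c_0k(S+s(\mu_\M))\big)\le e^{k\sigma}.\]
\end{lemma}

\begin{proof}
Note that $Q\le k$. For $0\le\lambda\le k/2$, the walk with generator $-(L-\lambda I)$ is killed at rate at least $k/2$. Its Green matrix has row sums at most $2/k$ and, as in~\eqref{eq:diag}, diagonal entries at most $6/\bar d_w$. Thus $\tr(L-\lambda I)^{-2}\le12S/k$, and the second derivative of $\ln\pi_{-\lambda}$ is at least $-12S/k$. By Taylor's formula, \eqref{eq:laplace} and Lemma~\ref{lem:coupon},
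\[\E\exp\big(\lambda(S-T)-6\lambda^2S/k\big)\le\prod_{j=k+1}^M\frac j{j-\lambda}\le e^{2\lambda\sigma}.\]
Take $\lambda=\kappa k/12$ and $a=\kappa\lambda/4$, and apply~\eqref{eq:entropy} with $\Psi=aS$. By Lemma~\ref{lem:switch},
\[2a\,\E'S\le\E'\big[\lambda(S-T)-6\lambda^2S/k\big]\le2\lambda\sigma+a\,\E'S.\]
Hence $\ln\E e^{aS}\le a\,\E'S\le k\sigma$. Finally, Lemma~\ref{lem:law} gives $\E[e^{as(\mu_\M)/3}\mid\mu_\M]\le e^{2aS/3}$. So $c_0=a/(3k)$ works.
\end{proof}

\subsection{Analyzing the up pointers}\label{sub:up}

Condition on the event that a given $\mu$ is stable, and on its cutoffs $y$. This places no constraint on a man's clocks at the women he ranks below his wife. The up pointers are therefore independent, and their matrix $B=B(\mu,y)$ satisfies
\begin{equation}\label{eq:B}
B(v,U)\le1-e^{-Q\,y(U)}\qquad\text{for all }v\in\W,\ U\subseteq\W.
\end{equation}
This is the only property of $B$ that we use. It says that a walk with matrix $B$ can stay for long only in a set of large total cutoff. The next lemma turns this into a bound that does not depend on the size of the matrix.

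For $p\in(0,1]$, let $\theta(p)$ be the solution of $\theta e^{-1/\theta}=p$. The function $\theta$ is increasing, $\theta(1)<2$, and $\theta(p)\to0$ as $p\to0$. Let $f(X)=X(3+\ln(1+X))$.

\begin{lemma}\label{lem:trace}
Let $x$ be a positive vector with sum $X$. Let $B$ be a nonnegative square matrix with $B(v,U)\le1-e^{-x(U)}$ for all $v$ and $U$.
\begin{enumerate}
\item If $P$ is diagonal with entries in $[0,p]$, then $F=(I-B(I-P))^{-1}BP$ satisfies
\[\tr F\le X\min\{\theta(p),\,pe^X\}.\]
\item We have $\det(I-B)\ge e^{-f(X)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run the walk with matrix $B$, and stop it with probability $P(w,w)$ at each arrival at $w$. Then $F(v,w)$ is the probability that the walk from $v$ is stopped at $w$, so the rows of $F$ sum to at most $1$. Put $h_w=\max_vF(v,w)$ and $b_w=\sum_vx_vF(v,w)$. Then $\sum_wb_w\le X$.

Fix $w$ with $h_w>0$, and let $u=F(\cdot,w)$. From $F=BP+B(I-P)F$ we get $u\le px_w+Bu$. Since $\int_0^{h_w}x(\{u>a\})\dd a=b_w$, Jensen's inequality gives
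\[(Bu)(v)=\int_0^{h_w}B(v,\{u>a\})\dd a\le h_w\big(1-e^{-b_w/h_w}\big).\]
Evaluating at a maximizer of $u$ yields
\[h_w\le px_w\,e^{b_w/h_w}.\]
Let $h=\sum_wh_w\ge\tr F$. Since $b_w\le Xh_w$, we have $h\le pXe^X$. The log-sum inequality also gives
\[h\ln\frac h{pX}\le\sum_wh_w\ln\frac{h_w}{px_w}\le\sum_wb_w\le X,\]
that is, $h/X\le\theta(p)$. This proves the first claim.

For $P=pI$, the derivative of $\ln\det(I-(1-p)B)$ with respect to $p$ is $(\tr F)/p$. Hence
\[-\ln\det(I-B)\le X\int_0^1\min\{\theta(p),pe^X\}\frac{\mathrm dp}p .\]
If $X\le1$, this is at most $Xe^X\le f(X)$. Otherwise, split the integral at $p=e^{-X}/X$, where $\theta=1/X$. On the upper part, substitute $\mathrm dp/p=(\theta^{-1}+\theta^{-2})\dd\theta$. The result is at most
\[1+X\int_{1/X}^2\Big(1+\frac1\theta\Big)\mathrm d\theta=X(2+\ln 2X)\le f(X).\qedhere\]
\end{proof}

\section{Ranks in stable matchings: Proof of Theorem~\ref{thm:rank}}

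\thmrank*

In this section $Q=1$. The main task is to show that
\[G=\E\big[s(\mu_\M)-s(\mu_\W)\big]\]
is $o(\sigma)$. When $k\to\infty$ this follows from~\eqref{eq:ST}, so the difficulty lies with bounded $k$. Subsection~\ref{sub:small} bounds the part of $G$ that comes from small cutoffs. Subsection~\ref{sub:large} shows that the rest is at most a constant multiple of that part, plus $o(\sigma)$. Subsection~\ref{sub:together} passes from cutoffs to ranks.

\subsection{Analyzing small cutoffs}\label{sub:small}

For $0<\eta\le1$, let
\[G(\eta)=\E\sum_w\big(\min\{y_w(\mu_\M),\eta\}-\min\{y_w(\mu_\W),\eta\}\big).\]

\begin{lemma}\label{lem:small}
For every $\varepsilon>0$ there is $\eta>0$, depending only on $\varepsilon$, such that $G(\eta)\le\varepsilon\sigma$.
\end{lemma}

\begin{proof}
Give each woman an independent Poisson process of \emph{marks} of rate $t\le1$ on $[0,\eta]$. Two stable matchings are in the same \emph{cell} if no woman has a mark between her two cutoffs. Let $Z(t)$ be the expected number of cells. If there is exactly one mark, then there are two cells if it lies between its owner's extreme cutoffs, and one cell otherwise. Hence $Z'(0)=G(\eta)$.

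By Theorem~\ref{thm:lattice}, each cell has a unique best matching for the men and a unique best matching for the women. Call a cycle \emph{unmarked} if eliminating it moves no cutoff across a mark. By Lemma~\ref{lem:rot}, a stable matching is best for the men in its cell exactly when it has no unmarked down cycle. It is best for the women exactly when it has no unmarked up cycle. We count cells in both ways.

\smallskip\emph{Counting with down cycles.} Condition on the stability of $\mu$ and on $y$. The favourite suitor of $v$ has clock $y_v+H_v$, where $H_v$ is exponential of rate $d_v$ and independent of his identity. Let $\Lambda_v$ be the length of $[y_v,y_v+H_v]\cap[0,\eta]$, and put $A_t(v,w)=\E[e^{-t\Lambda_v}]A(v,w)$. A family of disjoint cycles involves each woman's marks at most once. So, as in~\eqref{eq:det}, there is no unmarked down cycle with probability $\det(I-A_t)$. Comparing with the case $t=0$,
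\[Z(t)=\E e^{\Phi(t)},\qquad\text{where}\quad\Phi(t)=\ln\det(I-A_t)-\ln\det(I-A)\]
is evaluated at $\mu_\M$ and its cutoffs.

We expand $\Phi$ using the loop measure of the walk (see~\cite{LL}). Let $\mathcal L$ give each closed walk $v_1,\dots,v_\ell,v_1$ the weight $\ell^{-1}\prod_iA(v_i,v_{i+1})$, and attach to each step an independent copy of $(H_{v_i},\Lambda_{v_i})$. Let $H$ and $\Lambda\le H$ be the sums of these variables along the walk. From $-\ln\det(I-A)=\sum_\ell\tr(A^\ell)/\ell$ we get
\[\Phi(t)=\int(1-e^{-t\Lambda})\dd\mathcal L,\qquad
\int e^{-\lambda H}\dd\mathcal L=\sum_w\ln(d_w+\lambda)-\ln\det(L+\lambda I).\]
Differentiating the second identity, and using~\eqref{eq:green} and~\eqref{eq:diag}, gives $\int H\dd\mathcal L=T\le S$ and $\int H^2\dd\mathcal L\le\tr g^2\le2S$. Consequently, for all $a>0$,
\begin{equation}\label{eq:Phi}
t\Phi'(t)\le\Phi(t)\le t\Phi'(0)\le tS,\qquad\Phi'(0)\le e^a\Phi'(t)+2S/a.
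\end{equation}
The last bound comes from separating the walks with $\Lambda\le a$ from the others.

Now fix $t=c_0/2$, and let $\E'$ denote expectation with density $e^{\Phi(t)}/Z(t)$. Lemma~\ref{lem:exp} and Jensen's inequality give $\E e^{c_0(S+s(\mu_\M))}\le e^\sigma$. By~\eqref{eq:entropy}, $c_0\E'[S+s(\mu_\M)]\le\sigma+t\,\E'S$. Therefore
\begin{equation}\label{eq:tilt}
\E S\le C\sigma\qquad\text{and}\qquad\E'[S+s(\mu_\M)]\le C\sigma.
\end{equation}
The same count, with weight $s$, shows that $Z(t)\,\E's(\mu_\M)$ is the expected sum, over cells, of the largest value of $s$ in the cell.

\smallskip\emph{Counting with up cycles.} If an up pointer leads to $w$, the new clock is an exponential conditioned to be below $y_w$. Let $\Lambda^*_w$ be the length of the part of $[0,\eta]$ between this clock and $y_w$. Put $p_w(t)=\E[1-e^{-t\Lambda^*_w}]\le\eta$ and $P_t=\diag(p_w(t))$. Inclusion--exclusion now gives
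\[Z(t)=\E\sum_{\mu\text{ stable}}\det\big(I-B(I-P_t)\big).\]
Since $ze^{-z}\le1-e^{-z}$, we have $0\le tp_w'(t)\le p_w(t)$. By~\eqref{eq:B} and Lemma~\ref{lem:trace},
\[t\,\frac{\mathrm d}{\mathrm dt}\ln\det\big(I-B(I-P_t)\big)\le\tr\big[(I-B(I-P_t))^{-1}BP_t\big]\le\theta(\eta)\,s(\mu).\]
So $tZ'(t)$ is at most $\theta(\eta)$ times the expected sum, over cells, of the smallest value of $s$ in the cell. Replacing the smallest value by the largest and using~\eqref{eq:tilt}, we obtain
\[\E'\Phi'(t)=\frac{Z'(t)}{Z(t)}\le\frac{\theta(\eta)}t\,\E's(\mu_\M)\le C\theta(\eta)\sigma.\]

\smallskip\emph{Returning to the original measure.} By~\eqref{eq:entropy}, \eqref{eq:Phi} and~\eqref{eq:tilt},
\[\E\Phi'(t)\le\frac{\E\Phi(t)}t\le\frac{\E'\Phi(t)}t\le\E'\Phi'(0)\le C\Big(e^a\theta(\eta)+\frac1a\Big)\sigma.\]
Applying~\eqref{eq:Phi} once more, with a parameter $b$,
\[G(\eta)=\E\Phi'(0)\le C\Big(e^{a+b}\theta(\eta)+\frac{e^b}a+\frac1b\Big)\sigma.\]
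Choose $b$ large, then $a$ large, then $\eta$ small.
\end{proof}

\subsection{Analyzing large cutoffs}\label{sub:large}

Fix a woman $w$ and run men-proposing deferred acceptance. Then let $w$ reject her husband and all later proposers, and continue until no proposal is possible.

\begin{theorem}[\cite{KMP}; see also \cite{GI,GMM}]\label{thm:KMP}
The set of all men who propose to $w$ in this process does not depend on her list. Her stable husbands are $\mu_\M(w)$ and those later proposers whom she prefers to all earlier ones. When such a man proposes, adding him and $w$ to the tentative matching gives the best matching for the men among the stable matchings that contain this pair.
\end{theorem}

Let $K^0_w=\bar d_w(\mu_\M)$ be the number of proposals to $w$ in the first phase, and let $K_w$ be the total number. Given $K^0_w$, the cutoff $y_w(\mu_\M)$ is exponential of rate $K^0_w$. Given $K_w$, the cutoff $y_w(\mu_\W)$ is exponential of rate $K_w$. Put
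\[n_j=\sum_w\P[K_w=j],\qquad q_j=\sum_w\P[K^0_w\le j<K_w].\]

\begin{lemma}\label{lem:few}
For fixed $k$ and $j$, we have $n_j=o(\sigma)$ as $W\to\infty$.
\end{lemma}

\begin{proof}
Here $\sigma=\ln M+O(1)$. Let $y=y(\mu_\W)$, and fix a set $U$ of at most $\sigma^2$ women. At most $\sigma^2+k$ men receive no proposal from $\W\setminus U$ when the women propose. By Lemma~\ref{lem:coupon} and a Chernoff bound,
\[\P\big[y(\W\setminus U)\le\ln M-4\ln\sigma\big]\le\P\big[\mathrm{Bin}(M,\sigma^4/M)\le\sigma^2+k\big]\le e^{-\sigma^4/8}.\]
There are $e^{O(\sigma^3)}$ such sets $U$. Also $s(\mu_\W)$ has mean $\sigma$ and variance at most $1$. So with probability $1-o(1)$ we have $s(\mu_\W)\le\ln M+\ln\sigma$, and $y(U)\le5\ln\sigma$ for all these sets.

The set $U_0=\{w:y_w>1/j\}$ always has size at most $js(\mu_\W)$. On the event above it is therefore one of these sets, and $|U_0|\le5j\ln\sigma$. By Cauchy--Schwarz, the complementary event contributes $o(\sigma)$ to $\E|U_0|$. Finally $\E|U_0|\ge n_j/e$.
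\end{proof}

\begin{lemma}\label{lem:large}
For fixed $k$ and a fixed integer $D\ge3$, we have $G\le C\,G(1/D)+o(\sigma)$.
\end{lemma}

\begin{proof}
Fix $w$ and $j$. We count the stable matchings with $\bar d_w=j$ that are best for the men among those giving $w$ the same husband. By Theorem~\ref{thm:KMP}, their expected number is
\[\P[K^0_w=j]+\tfrac1j\,\P[K^0_w<j\le K_w].\]
By Lemma~\ref{lem:rot}, they are the stable matchings with $\bar d_w=j$ in which no down cycle avoids $w$. Given stability, this has probability equal to the principal minor of $I-A$ without $w$, which is $d_wg(w,w)\det(I-A)$ by Cramer's rule. Since $d_wg(w,w)\le2$, the expected number is at most $2\P[K^0_w=j]$.

Summing over $w$ gives $q_{j-1}/j\le\sum_w\P[K^0_w=j]=q_j-q_{j-1}+n_j$. With $a_j=q_j/(j+1)$, this reads
\begin{equation}\label{eq:flux}
a_{j-1}\le a_j+n_j/(j+1).
\end{equation}
The laws of the cutoffs give
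\[G=\sum_j\frac{a_j}j,\qquad G(1/D)=\sum_jq_j\int_0^{1/D}\big(e^{-ju}-e^{-(j+1)u}\big)\dd u\ge c\sum_{j\ge D}\frac{a_j}j .\]
By~\eqref{eq:flux} and Lemma~\ref{lem:few}, $a_i\le a_j+o(\sigma)$ whenever $i<D\le j\le D^2$. Averaging over these $j$ with weights $1/j$ gives
\[a_i\le\frac1{\ln D}\sum_{j\ge D}\frac{a_j}j+o(\sigma)\qquad(i<D).\]
As $\sum_{i<D}1/i\le2\ln D$, we conclude that $G\le3\sum_{j\ge D}a_j/j+o(\sigma)$.
\end{proof}

\subsection{Putting everything together}\label{sub:together}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Take any sequence of markets with $W\to\infty$. By passing to subsequences, we may assume that $k$ is fixed or that $k\to\infty$. In both cases $\rho\sim M\sigma/W$. We have $G=o(\sigma)$, by Lemmas~\ref{lem:small} and~\ref{lem:large} in the first case and by~\eqref{eq:ST} in the second. Since $\E S=\sigma+G$, inequality~\eqref{eq:rank} gives $\E R(\mu_\M)\le(1+o(1))\rho$.

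In $\mu_\W$, woman $w$ has the best of $K_w$ men chosen independently of her list. So
\[W\,\E R(\mu_\W)=\sum_w\E\frac{M+1}{K_w+1}\ge M\sum_w\E\Big[\frac1{K_w}-\frac1{K_w^2}\Big].\]
Here $\sum_w\E K_w^{-1}=\sigma$. Also $\sum_w\E K_w^{-2}=o(\sigma)$, by Lemma~\ref{lem:few} when $k$ is fixed and because $K_w>k$ when $k\to\infty$. Thus $\E R(\mu_\W)\ge(1-o(1))\rho$.

Now $WR(\mu_\W)$ is the number of proposals made by the women. It can be coupled to be at most the number of draws needed to collect $W$ out of $M$ coupons~\cite{Wilson}. That number has mean $M\sigma$ and variance at most $M^2\sigma/k$, and
\[k\sigma=\sum_{i=1}^W\frac k{k+i}\ge\sum_{i=1}^W\frac1{1+i}\to\infty .\]
So $R(\mu_\W)/\rho$ is bounded above by a variable that tends to $1$ in $L^1$, and has mean $1-o(1)$. Hence it tends to $1$ in $L^1$. So does $R(\mu_\M)/\rho$, which is larger and has mean $1+o(1)$. Every stable matching lies between these two.
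\end{proof}

Since $s(\mu_\W)$ has variance at most $\sigma/k=o(\sigma^2)$, we have also shown that
\begin{equation}\label{eq:sM}
s(\mu_\M)/\sigma\to1\quad\text{and}\quad S/\sigma\to1\qquad\text{in }L^1.
\end{equation}
The married men's ranks in $\mu_\M$ sum to $\sum_w\bar d_w-kW$, which is at least $W^2/S-kW$ by Cauchy--Schwarz. This gives the bound for men in Corollary~\ref{cor:one}.

\section{Counting stable matchings: Proof of Theorems~\ref{thm:upper} and~\ref{thm:pop}}

\thmupper*
\thmpop*

The idea is that a stable matching with small $s$ has a substantial chance of being women-optimal, while only one matching can be.

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:pop}]
The bound on $\E R(\mu_\M)$ follows from~\eqref{eq:ST} and~\eqref{eq:rank}.

By Lemma~\ref{lem:rot}, exactly one stable matching has no up cycle. By~\eqref{eq:det}, \eqref{eq:B} and Lemma~\ref{lem:trace},
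\[1=\E\sum_{\mu\text{ stable}}\det(I-B)\ge\E\,\Xi,\qquad\text{where}\quad\Xi=\sum_{\mu\text{ stable}}e^{-f(Qs(\mu))}.\]
Since $s(\mu)\le s(\mu_\M)$ for every stable $\mu$,
\begin{equation}\label{eq:count}
\ln N\le f(Qs(\mu_\M))+\ln\Xi .
\end{equation}
We have $\E\ln\Xi\le0$. Lemma~\ref{lem:exp} gives $\P[s(\mu_\M)\ge u\sigma]\le e^{-k\sigma(c_0u-1)}$, and $k\sigma\ge1/2$. Hence $\E s(\mu_\M)^2=O(\sigma^2)$. By concavity of the logarithm,
\[f(X)\le X\big(3+\ln(1+Q\sigma)\big)+\frac{X^2}{1+Q\sigma}.\]
This proves both bounds on $\E\ln N$.

Finally, let $Q=1$ and $\sigma\to\infty$, which forces $W\to\infty$. With probability tending to $1$, we have $\Xi\le\sigma$ by Markov's inequality and $s(\mu_\M)\le(1+o(1))\sigma$ by~\eqref{eq:sM}. Then~\eqref{eq:count} gives $\ln N\le(1+o(1))\sigma\ln\sigma$.
\end{proof}

\section{Nested preferences: Proof of Theorem~\ref{thm:lower}}

\thmlower*

Assume that $\sigma$ is large. Then $M\ge e^\sigma$ and $W\ge(1-e^{-\sigma})M$. Let $J=2^h$ satisfy $\sqrt\sigma/2<J\le\sqrt\sigma$. Divide the women into $J$ \emph{groups} whose sizes differ by at most one, and place the groups at the leaves of a complete binary tree. We identify a node with the set of women below it. Its \emph{size} is the number of groups it contains.

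Each man independently orders the two children of each internal node by a fair coin. These choices form his \emph{type}, and determine his order on the groups. Within a group he sorts the women by independent uniform \emph{scores} in $[0,1]$, smallest first. Every node is thus an interval of every man's list.

Subsection~\ref{sub:balance} shows that, when the women propose, few men go without a proposal from any given node. So a down pointer of $\mu_\W$ rarely leaves a node. Subsection~\ref{sub:cycles} deduces that there are $\Omega(\sigma h)$ down cycles.

\subsection{Analyzing the women-optimal stable matching}\label{sub:balance}

\begin{lemma}\label{lem:good}
With probability $1-o(1)$, women-proposing deferred acceptance has the following properties.
\begin{enumerate}
\item For every node $V$ of size $j$, at most $4Me^{-j\sigma/(4J)}$ men receive no proposal from $V$.
\item There are at most $M\sigma^2$ proposals, and at most $M/\sigma$ of them have score below $\sigma^{-3}$.
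\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of proposals is at most $M\sigma$, and each reveals a fresh uniform score. So the second claim follows from Markov's inequality.

Let $y=y(\mu_\W)$. For a union $V$ of groups, the variables $\xi_m$ of Lemma~\ref{lem:coupon} are independent of the types, because that lemma holds for all fixed lists. Apply the Dvoretzky--Kiefer--Wolfowitz inequality for each type and each such $V$. There are $M^{o(1)}$ such pairs. So with probability $1-o(1)$, for all of them, the number of men of that type with no proposal from $V$ is
\[2^{1-J}Me^{-y(V)}+O(M^{0.55}).\]
Assume this, and assume that $y(\W)\ge\sigma/2$, which also has probability $1-o(1)$.

Let $V_0,V_1$ be the children of a node $V$, and let $z_i=e^{-y(V_i)}$. Let $Y$ be $M$ times the average, over types, of $e^{-y(\text{women ranked before }V)}$. A man marries into $V_0$ exactly when he gets a proposal from $V_0$ and none from the women he ranks before $V_0$. Hence
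\[|V_0|=\tfrac12Y(1+z_1)(1-z_0)+O(M^{0.6}),\]
and symmetrically for $V_1$. In particular $Y\ge M^{0.95}$. Subtracting the two equations gives $Y|z_0-z_1|=O(M^{0.6})$, so $|z_0-z_1|\le M^{-1/3}\le e^{-\sigma/3}$.

We show by induction from the root that every node $V$ of size $j$ has $y(V)\ge j\sigma/(2J)-1$. Let two siblings have size $j$, and put $u=j\sigma/(2J)\le\sigma/4$. Their parent has total cutoff at least $2u-1$, so one of them has $z_i\le e^{1/2-u}$. The other then has $z_{1-i}\le e^{1/2-u}+e^{-u}<e^{1-u}$, as required.

The number of men with no proposal from $V$ is therefore at most $Me^{1-j\sigma/(2J)}+M^{0.6}$. This implies the first claim.
\end{proof}

\subsection{Counting down cycles}\label{sub:cycles}

Condition on the types, the proposals and the scores of the proposals, and assume the conclusions of Lemma~\ref{lem:good}. Let $w$ be a woman in a group $\Gamma$, and let $m$ be a man to whom she has not proposed. He is her suitor in $\mu_\W$ with probability
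\[\alpha_\Gamma(m)=\begin{cases}1&\text{if he is single or ranks his wife's group after }\Gamma,\\ \text{his wife's score}&\text{if his wife is in }\Gamma,\\0&\text{otherwise.}\end{cases}\]
These events are independent, and the rest of each woman's list is in uniformly random order. So the down pointers are independent. By Jensen's inequality, $m$ is the favourite suitor of $w$ with probability at least
\[p_\Gamma(m)=\frac{\alpha_\Gamma(m)}{1+\alpha_\Gamma(\M)}.\]
By Lemma~\ref{lem:good}, $\alpha_\Gamma(\M)\ge\sigma^{-3}(|\Gamma|-M/\sigma)\ge M/\sigma^4$. Thus $p_\Gamma(m)\le\sigma^4/M$. Define a $J\times J$ matrix $P$ by letting $P(\Gamma,\Gamma')$ be the sum of $p_\Gamma(m)$ over all men married into $\Gamma'$.

\begin{lemma}\label{lem:coarse}
With $z=1-e^{-\sigma/10}$, we have $-\ln\det(I-zP)\ge\frac1{56}\sigma\ln\sigma$.
\end{lemma}

\begin{proof}
Let $\Gamma$ lie in a node $V$ of size $j$. A man with $\alpha_\Gamma(m)>0$ who is not married into $V$ prefers every woman of $V$ to his situation, so he has had no proposal from $V$. With $b=\sigma/(10J)\ge\sqrt\sigma/10$, Lemma~\ref{lem:good} gives
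\[1-zP(\Gamma,V)\le e^{-\sigma/10}+5\sigma^4e^{-j\sigma/(4J)}\le2e^{-bj}.\]
Let the groups choose independent pointers with matrix $zP$. Say that $\Gamma$ \emph{leaves} a node containing it if $\Gamma$ has no pointer into that node. Let $j_\Gamma$ be the largest size of a node that $\Gamma$ leaves, or $0$ if there is none. The bound above gives $\E e^{bj_\Gamma/2}\le2$.

If there is no cycle, then every node is left by one of its groups. The sizes of all nodes sum to $J(h+1)$, while the sizes of the nodes left by $\Gamma$ sum to at most $2j_\Gamma$. So $\sum_\Gamma j_\Gamma\ge J(h+1)/2$. By~\eqref{eq:det} and Markov's inequality,
\[\det(I-zP)\le2^Je^{-bJ(h+1)/4}=2^Je^{-\sigma(h+1)/40}.\]
The lemma follows because $h+1>\ln\sigma/(2\ln2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Expand $-\ln\det(I-zP)=\sum_\ell z^\ell\tr(P^\ell)/\ell$, and let $\ell_0=e^{\sigma/5}$. The term $\ell=1$ is at most $J$. The terms with $\ell>\ell_0$ sum to at most $J/(\ell_0(1-z))=o(1)$. Hence
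\[\sum_{2\le\ell\le\ell_0}\frac{\tr(P^\ell)}\ell\ge\frac1{58}\sigma\ln\sigma.\]
Define a matrix on $\W$ by $\tilde P(w,w')=p_\Gamma(\mu_\W(w'))$ for $w\in\Gamma$. Then $\tr(\tilde P^\ell)=\tr(P^\ell)$, and every entry of a positive power of $\tilde P$ is at most $\sigma^4/M$.

Among closed walks of length $\ell\ge2$, those that repeat a woman have total $\tilde P$-weight at most $\ell^2M(\sigma^4/M)^2$. Those that use a step $(w,w')$ where $w$ has proposed to $\mu_\W(w')$ have total weight at most $\ell M\sigma^2(\sigma^4/M)^2$. After division by $\ell$, these sum over $\ell\le\ell_0$ to at most $2\ell_0^2\sigma^{10}/M=o(1)$. Every other closed walk is a down cycle with probability at least its weight, and each cycle corresponds to $\ell$ closed walks. So the expected number of down cycles of $\mu_\W$ is at least $\frac1{60}\sigma\ln\sigma$.

Disjoint cycles occur independently, and distinct cycles that share a woman cannot both occur. The variance of the number of cycles is thus at most its mean. By Chebyshev's inequality, there are at least $\frac1{65}\sigma\ln\sigma$ cycles with probability $1-o(1)$. By Lemma~\ref{lem:rot}, each subset of them gives a different stable matching. Since $(\ln2)/65>1/100$, the theorem follows.
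\end{proof}

\appendix

\section{One extra man: Proof of Lemma~\ref{lem:switch}}\label{app:switch}

\lemswitch*

It remains to treat $k=Q=1$. We show that $T$ can be close to $S$ only if many pairs of men would both gain by exchanging wives. Such an exchange produces a matching that is at least a quarter as likely, and in which the pair contributes to $S-T$.

Now $d_w$ is one plus the out-degree of $w$ in the digraph $\to$, and the walk is killed at rate exactly $1$. For any loopless digraph on $\W$, define $L$ and $g$ in the same way, and put $\pi=\det L/\prod_wd_w(d_w+1)$. The bounds~\eqref{eq:green} and~\eqref{eq:diag} still hold, so
\[g(w,\W)=1,\qquad \frac1{d_w}\le g(w,w)\le\frac2{d_w+1}.\]

\begin{lemma}\label{lem:swap}
Suppose that $v\to w$ and $w\to v$ in $\mu$, and let $\mu'$ be obtained by exchanging their husbands. Then no $d_x$ increases, $S(\mu')\ge S(\mu)$, and $\pi_0(\mu')\ge\pi_0(\mu)/4$.
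\end{lemma}

\begin{proof}
Both men improve, so no woman gains a suitor. This proves the first two claims.

Deleting an arc $x\to z$ is a rank-one change of $L$. It multiplies $\det L$ by
\[1-g(x,x)+g(z,x)\ge\frac{d_x-1}{d_x+1},\]
and it multiplies the denominator of $\pi$ by exactly $(d_x-1)/(d_x+1)$. So deleting arcs never decreases $\pi$.

Delete all arcs into $w$ except those from the women whom $\mu(w)$ prefers to $v$. Delete all arcs into $v$ except those from the women whom $\mu(v)$ prefers to $w$. No arc now joins $v$ and $w$, and exchanging their in-neighbourhoods gives the digraph of $\mu'$. This last step preserves all out-degrees, and also the principal minor of $L$ without $v$ and $w$. By Cramer's rule applied twice, $\det L$ is this minor divided by $g(w,w)\tilde g(v,v)$, where $\tilde g$ is the Green matrix of the walk killed on entering $w$. That product always lies between $1/(d_vd_w)$ and $4/(d_vd_w)$. So the last step changes $\pi$ by a factor of at most $4$.
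\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $O_w=\{x:x\not\to w\}$, a set that contains $w$. Put
\[\delta_w=g(w,O_w),\qquad\Delta=\sum_w\frac{\delta_w}{d_w}.\]
By~\eqref{eq:green},
\begin{equation}\label{eq:O}
d_w\,g(v,w)=\mathbf 1_{v=w}+1-g(v,O_w).
\end{equation}
Thus $\delta_w\ge g(w,w)=(2-\delta_w)/d_w$, which gives $\delta_w\ge2/(d_w+1)$. It follows that
\[S-T=\sum_w\Big(\frac{\delta_w}{d_w}-\frac1{d_w(d_w+1)}\Big)\ge\frac\Delta2 .\]
So it suffices to prove that $\E[\varphi(S)S]\le C\,\E[\varphi(S)\Delta]$.

\smallskip\emph{Finding pairs.} Call $w$ \emph{tight} if $\delta_w\le1/1000$. The other women contribute at most $1000\Delta$ to $S$. Fix a tight $w$, with husband $m$. Let $Y_t$ be the walk from $w$ without killing, and let $\nu_w$ be its law at a uniformly random time in $[0,1/10]$. Since $g(w,\cdot)=\int_0^\infty e^{-t}\P[Y_t\in\cdot\,]\dd t$,
\[\nu_w\le12\,g(w,\cdot),\qquad\sum_v\nu_w(v)\,g(v,\cdot)\le e^{1/10}g(w,\cdot).\]
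In particular,
\begin{equation}\label{eq:atom}
\nu_w(v)\le12\,g(v,v)\le12\min\{\delta_v,\,2/d_v\}.
\end{equation}
Let $V_w$ be the set of women $v$ such that
\[v\to w,\qquad g(v,O_w)\le\tfrac12,\qquad\nu_w(\{x:x\succeq_mv\})\ge\tfrac14 .\]
These conditions fail on sets of $\nu_w$-measure at most $0.012$, $0.003$ and $0.25$ respectively. So $\nu_w(V_w)\ge1/2$, and~\eqref{eq:atom} gives $\sum_{v\in V_w}1/d_v\ge1/48$. Therefore
\begin{equation}\label{eq:pairs}
S\le1000\Delta+48\sum_{w\text{ tight}}\ \sum_{v\in V_w}\frac1{d_vd_w}.
\end{equation}
For $v\in V_w$, identity~\eqref{eq:O} gives $1/d_w\le2g(v,w)$. The pairs in which $v$ is not tight thus contribute at most $\sum_{v\text{ not tight}}2/d_v\le2000\Delta$ to the double sum. The pairs with $w\in O_v$ contribute at most $\sum_v2\delta_v/d_v=2\Delta$. Call the remaining pairs $(w,v)$ \emph{exchangeable}. In such a pair, $v$ is tight and $v\to w\to v$.

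\smallskip\emph{Exchanging a pair.} Let $(w,v)$ be exchangeable, let $m=\mu(w)$, and let $U=\{x:x\succ_mv\}$. This set contains neither $v$ nor $w$. By~\eqref{eq:atom}, $\nu_w(U)\ge0.25-0.012\ge1/5$.

Stop the walk from $w$ when it is killed or jumps into $\{v,w\}$. This happens at rate at most $3$. So the expected time it spends in $U$ before stopping is at least
\[\int_0^{1/10}\big(\P[Y_t\in U]-3t\big)\dd t\ge\frac1{50}-\frac3{200}=\frac1{200}.\]
This expected time is the sum of $\prod_{i=0}^\ell1/d_{x_i}$ over all paths $w=x_0\to\dots\to x_\ell\in U$ that never enter $\{v,w\}$ after their start.

Let $\mu'$ be as in Lemma~\ref{lem:swap}, and use primes for its quantities. The same paths exist in $\mu'$, with weights at least as large, so $g'(w,U)\ge1/200$. In $\mu'$ the in-neighbourhood of $v$ is exactly $U$. Hence $d'_vg'(w,v)\ge1/200$ by~\eqref{eq:green}, and
\[\frac1{d_vd_w}\le\frac1{d'_vd'_w}\le200\,\frac{g'(w,v)}{d'_w}.\]
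Moreover $v\in O'_w$, because the new husband of $w$ prefers her to $v$.

The map $(\mu,w,v)\mapsto(\mu',w,v)$ is injective. By Lemma~\ref{lem:swap}, and since $\varphi$ is nondecreasing,
\begin{align*}
\sum_\mu\pi_0(\mu)\varphi(S(\mu))\sum_{(w,v)\text{ exchangeable}}\frac1{d_vd_w}
&\le800\sum_{\mu'}\pi_0(\mu')\varphi(S(\mu'))\sum_w\sum_{v\in O'_w}\frac{g'(w,v)}{d'_w}\\
&=800\,\E[\varphi(S)\Delta].
\end{align*}
Together with~\eqref{eq:pairs}, this gives $\E[\varphi(S)S]\le C\,\E[\varphi(S)\Delta]$.
\end{proof}

\end{document}
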